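\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage[top=28mm,right=30mm,bottom=28mm,left=30mm]{geometry}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\pc}{pc}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Alt}{\mathrm{A}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Codegrees and solvability]{The set of character codegrees of a finite group does not determine its solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
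The codegree of an irreducible character $\chi$ of a finite group $G$ is $|G:\ker(\chi)|/\chi(1)$. We prove that every finite group is a quotient of a group with the same order and the same set of codegrees as an abelian group. In particular, these two invariants do not detect solvability. This remains so if the multiplicities of the codegrees are also given modulo an arbitrary fixed integer. We further show that the order and the codegree set of a perfect group do not determine its nonabelian composition factors.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $\chi\in\Irr(G)$. The numbers $|G|/\chi(1)$ were studied by Chillag and Herzog \cite{CH} and by Chillag, Mann and Manz \cite{CMM}. Following Qian, Wang and Wei \cite{QWW}, we first factor out the kernel and call
\[
\cod(\chi)=|G:\ker(\chi)|/\chi(1)
\]
the codegree of $\chi$. We write $\cod(G)$ for the set of codegrees of $G$, and $m_G(c)$ for the number of irreducible characters of codegree $c$.

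The set $\cod(G)$ carries a good deal of information. It determines the prime divisors of $|G|$ \cite{QWW}, and it determines whether $G$ is perfect \cite[Theorem 2.3]{HM}. Qian \cite[Problem 20.79]{KM} conjectured that it determines every nonabelian simple group up to isomorphism. Hung and Moret\'o \cite{HM} proved this with the multiplicities $m_G(c)$ added to the data. Tong-Viet \cite{TV} proved it as stated for the exceptional groups of Lie type and for ${\rm PSL}_n(q)$, and his paper lists the families treated earlier. The proofs start by showing that $G$ is perfect and by identifying a nonabelian composition factor of $G$ from $\cod(G)$. One would like to know whether such information can be extracted for finite groups in general.

\begin{question}\label{q:main}
Let $G$ and $H$ be finite groups with $\cod(G)=\cod(H)$. If $H$ is solvable, must $G$ be solvable? If both are perfect, must they have the same nonabelian composition factors?
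\end{question}

Analogous questions have been studied for other invariants; see the survey \cite{Vas}. Navarro showed that solvability is determined neither by the set of character degrees \cite{N15} nor by the set of class sizes \cite{N14}. Piwek \cite{Piw} showed the same for element orders with multiplicities. Navarro and Rizo \cite{NR} found a perfect group and a nilpotent group with the same character degrees, which by \cite{HM} cannot happen for codegrees. The known failures of recognition that we are aware of for codegrees concern groups with the same nonabelian composition factors, such as the $p$-groups of Lewis and Yan \cite{LY}. The almost simple groups of Bian and Yang \cite{BY}, which have equal degree multisets, also share their socle.

We answer both parts of Question \ref{q:main} in the negative, even for groups of the same order.

\begin{theorem}\label{th:abelian}
Let $Q$ be any finite group. There exist a group $G=N\rtimes Q$, with $N$ abelian and $\pi(G)=\pi(Q)$, and an abelian group $H$ such that
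\[
|G|=|H|\quad\text{and}\quad \cod(G)=\cod(H).
\]
\end{theorem}

The following consequence is immediate.

\begin{corollary}\label{cor:classes}
Let $\mathfrak X$ be a class of finite groups that is closed under subgroups or under quotients. Suppose that membership of $G$ in $\mathfrak X$ depends only on $|G|$ and $\cod(G)$. If $\mathfrak X$ contains all abelian $\pi$-groups, then it contains all $\pi$-groups.
\end{corollary}

Thus the order and the codegree set do not decide whether a group is solvable, $p$-solvable, supersolvable, nilpotent, $p$-nilpotent or $p$-closed. Nor is the derived length or the Fitting height of a solvable group bounded in terms of that of another solvable group with the same order and codegrees.

Our second theorem takes multiplicities into account.

\begin{theorem}\label{th:mult}
Let $S$ be a finite nonabelian simple group and let $M$ be a positive integer. There exist a finite group $G$ with a composition factor $S$ and an abelian group $H$ such that
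\begin{enumerate}
\item[(i)] $|G|=|H|$ and $\cod(G)=\cod(H)$;
\item[(ii)] $m_G(c)=m_H(c)$ for all $c\le M$;
\item[(iii)] $m_G(c)\equiv m_H(c)\pmod M$ for all $c$.
\end{enumerate}
\end{theorem}

We have not been able to replace the congruence in (iii) by an equality, even with $H$ only required to be solvable. Whether the exact multiplicities determine solvability is therefore not settled here.

The groups in Theorems \ref{th:abelian} and \ref{th:mult} have large abelian direct factors. The last theorem shows that these are not the source of the phenomenon. It also shows that the identification of composition factors, on which the work on Qian's conjecture rests, does not extend to perfect groups.

\begin{theorem}\label{th:perfect}
Let $S$ be a finite nonabelian simple group. There exist finite perfect groups $G$ and $H$ without central chief factors such that $|G|=|H|$ and $\cod(G)=\cod(H)$, the group $G$ has a composition factor $S$, and every nonabelian composition factor of $H$ is $\Alt_5$.
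\end{theorem}

The proofs use the following point of view. Record a codegree by its vector of prime exponents, and consider the convex hull of these vectors. For a nonabelian simple group this polytope is never a box. However, once the group is extended by suitable modules in all the relevant characteristics, the polytope becomes a box, and the corners come from characters induced from the abelian normal subgroup. The original group then affects only points other than the corners, and a direct factor can fill these in. Filling a set of invariants by means of direct factors is an idea that goes back to the examples in \cite{N14,N15,NR}. For Theorem \ref{th:mult} we let many copies of one such extension share a cyclic quotient, which forces the new characters to come in multiples of $M$. For Theorem \ref{th:perfect} there are gaps near the corners that cannot be filled. We arrange for the codegrees involving $S$ to stay away from these gaps, and then apply a sumset argument of the kind used by Khovanskii \cite{Kh}. None of the three theorems depends on the classification of finite simple groups.

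\medskip
\noindent
\textbf{Organization.} Section \ref{sec2} contains a product formula and the construction used for the last two theorems. Theorems \ref{th:abelian}, \ref{th:mult} and \ref{th:perfect} are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}, respectively.

\medskip
\noindent
\textbf{Notation.} For character theory we follow \cite{Isaacs}. We write $\ZZ_n$ for a cyclic group of order $n$ and $\pi(G)$ for the set of primes dividing $|G|$. For a prime $r$, the $r$-part of a positive integer $n$ is $n_r=r^{v_r(n)}$. For a set $J$ of primes, $n_J$ is the $J$-part of $n$. All wreath products are regular. For $\chi\in\Irr(G)$, let $Z(\chi)$ be the subgroup of elements that are represented by scalars, and put
\[
z(\chi)=|Z(\chi):\ker(\chi)|,\qquad \pc(\chi)=|G:Z(\chi)|/\chi(1).
\]
Then $\cod(\chi)=\pc(\chi)z(\chi)$, and $\pc(\chi)$ is an integer by \cite[Theorem 3.12]{Isaacs}. If $H$ is abelian, then $m_H(c)$ is the number of elements of order $c$ in $H$, so $\cod(H)$ is the set of divisors of the exponent of $H$.

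\section{Preliminaries}\label{sec2}

We begin with direct products.

\begin{lem}\label{lem:product}
Let $\chi\in\Irr(G_1)$ and $\psi\in\Irr(G_2)$. Then
\[
\cod(\chi\times\psi)=\pc(\chi)\pc(\psi)\lcm(z(\chi),z(\psi)).
\]
In particular, if $z(\chi)=1$, then $\cod(\chi\times\psi)=\cod(\chi)\cod(\psi)$.
\end{lem}

\begin{proof}
We have $Z(\chi\times\psi)=Z(\chi)\times Z(\psi)$, so $\pc$ is multiplicative. The scalars representing this subgroup form the group generated by the $z(\chi)$th and the $z(\psi)$th roots of unity. Its order is $\lcm(z(\chi),z(\psi))$.
\end{proof}

We next describe a family of groups $Y(S,T)$. Let $S$ be a nonabelian simple group and let $T$ be a finite group with
\[
\gamma:=|T|-\log_2|S|-1>0 .
\]
Let $\pi$ be a finite set of primes containing $\pi(S)\cup\pi(T)$, and put $Q=S\wr T$. The base group $S^T$ is the unique minimal normal subgroup of $Q$.

For each $r\in\pi$, choose a nontrivial irreducible $\FF_rS$-module $U_r$ and form the $Q$-module $W_r=U_r^T$. Its $|T|$ summands are pairwise nonisomorphic irreducible $S^T$-modules, and $T$ permutes them regularly. Hence $W_r$ is irreducible and faithful. The field $E_r=\End_Q(W_r)$ is isomorphic to $\End_S(U_r)$ and preserves each summand. Set
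\[
d_r=\dim_{\FF_r}W_r,\qquad n_r=\dim_{E_r}W_r,\qquad t_r=d_rn_r,\qquad \tau=\prod_{r\in\pi}r^{t_r}.
\]
Both $d_r$ and $n_r$ are multiples of $|T|$. Choose integers $a_r\ge d_r$, and let $V$ be the $Q$-module with $\Irr(V)=\bigoplus_{r\in\pi}W_r^{a_r}$. We define
\[
Y=Y(S,T)=V\rtimes Q,\qquad N=V\rtimes S^T .
\]

The $r$-component of a character $\lambda\in\Irr(V)$ is a tuple of $a_r$ vectors of $W_r$. Let $L_r$ be their $E_r$-span. Since $a_r\ge n_r$, every family of subspaces $(L_r)_{r\in\pi}$ arises from some $\lambda$. The stabilizer $K$ of $\lambda$ in $Q$ consists of the elements that fix every $L_r$ pointwise.

\begin{lem}\label{lem:Y}
Let $\chi\in\Irr(Y)$ lie over $\lambda\in\Irr(V)$, let $L_r$ and $K$ be as above, and put $i_r=\dim_{E_r}L_r$.
\begin{enumerate}
\item[(i)] Suppose that $N\not\le\ker(\chi)$. Then $\ker(\chi)\le V$, $z(\chi)=1$, $\cod(\chi)\ge|S|^{|T|/2}$, and
\[
\cod(\chi)=\frac{|K|}{\varphi(1)}\prod_{r\in\pi}r^{d_ri_r}
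\]
for some $\varphi\in\Irr(K)$. For $\lambda\ne1$, every $\varphi\in\Irr(K)$ occurs. In particular, $\cod(Y)$ does not depend on the numbers $a_r$.
\item[(ii)] If $K\neq1$, then $v_r(\cod(\chi))\le t_r-\gamma$ for every $r\in\pi$.
\item[(iii)] Every codegree of $Y$ divides $\tau$. For each nonempty $J\subseteq\pi$, some irreducible character induced from $V$ has codegree $\tau_J$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $\lambda=1$, then $\chi$ is a faithful character of $Q=K$. As $Z(Q)=1$, the assertions about the kernel, about $z(\chi)$ and the formula are clear.

Let $\lambda\ne1$. Then $\lambda$ extends to $VK$, and the characters of $Y$ over $\lambda$ correspond to the $\varphi\in\Irr(K)$, with $\chi(1)=|Q:K|\varphi(1)$. Put $V_0=V\cap\ker(\chi)$. The dual of $V/V_0$ is the submodule generated by $\lambda$. By the density theorem, its $r$-component is isomorphic to $\Hom_{E_r}(L_r,W_r)\cong W_r^{i_r}$. So $|V:V_0|=\prod_r r^{d_ri_r}$. Moreover, $Q$ acts on $V/V_0$ faithfully and without nontrivial fixed points. Since $Z(\chi)$ centralizes $V/V_0$, it follows that $Z(\chi)=\ker(\chi)=V_0$. This gives the formula.

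In both cases $\cod(\chi)\ge|Y:\ker(\chi)|^{1/2}\ge|S|^{|T|/2}$.

(ii) Fix $r$ and let $j=n_r-i_r$. As $W_r$ is faithful and $K\ne 1$, we have $j\ge1$. Put $K_0=K\cap S^T$. If $K_0$ projects nontrivially on $s$ factors of $S^T$, then its fixed space on $W_r$ has codimension at least $s$. Hence $s\le j$ and $|K_0|\le|S|^j$.

An element of $Q\setminus S^T$ moves every summand of $W_r$, so its fixed space has codimension at least $n_r/2\ge|T|/2$. Thus either $K=K_0$, or $|K:K_0|\le|T|\le2j\le2^j$. In either case $\log_2|K|\le j(\log_2|S|+1)$.

Now $\cod(\chi)$ divides $|K|\prod_p p^{d_pi_p}$. This follows from (i) if $N\not\le\ker(\chi)$, and otherwise $K=Q$ and $\cod(\chi)$ divides $|T|$. Since $d_r\ge|T|$, we obtain
\[
v_r(\cod(\chi))\le t_r-jd_r+j(\log_2|S|+1)\le t_r-j\gamma\le t_r-\gamma .
\]

(iii) The first claim follows from (i) when $K=1$ and from (ii) when $K\ne1$. For the second, take $L_r=W_r$ for $r\in J$ and $L_r=0$ for $r\notin J$. Then $K=1$, and $\lambda^Y$ is irreducible of codegree $\tau_J$.
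\end{proof}

\section{Groups with the codegrees of an abelian group}\label{sec3}

Theorem \ref{th:abelian} is trivial if $|Q|\le3$. For all other groups we have explicit examples.

\begin{thm}\label{th:wreath}
Let $Q$ be a group of order $n\ge4$, and let $s$ be the product of the primes dividing $n$. Put $X=\ZZ_s\wr Q$ and $e=|X|=s^nn$. Then
\[
G=X\times\ZZ_e\qquad\text{and}\qquad H=\ZZ_{s^{n-1}e}\times\ZZ_{sn}
\]
have the same order and the same set of codegrees.
\end{thm}

\begin{proof}
Both groups have order $e^2$, and $\cod(H)$ is the set of divisors of $s^{n-1}e$. Let $B$ be the base group of $X$, and let $D\le Z(X)$ be the diagonal subgroup of $B$.

(1) \emph{Every codegree of $G$ divides $s^{n-1}e$.} Since $z(\theta)$ divides $e$ for all $\theta\in\Irr(X)$, by Lemma \ref{lem:product} it is enough to show that $\pc(\theta)$ divides $s^{n-1}$.

Let $\theta$ lie over $\lambda\in\Irr(B)$, and let $k$ be the order of the stabilizer of $\lambda$ in $Q$. Put $B_0=B\cap\ker(\theta)$. The dual of $B/B_0$ is generated by the $n/k$ conjugates of $\lambda$, so $|B:B_0|$ divides $s^{n/k}$. Also $n/k$ divides $\theta(1)$ and $B_0D\le Z(\theta)$. Therefore
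\[
\pc(\theta)\ \text{ divides }\ k\,|B:B_0D|.
\]
Let $p$ be a prime dividing $n$. If $p\nmid k$, then $v_p(\pc(\theta))\le v_p(|B:D|)=n-1$. If $p\mid k$, then $v_p(\pc(\theta))\le n/k+\log_2k$. On the interval $2\le k\le n$ this function attains its maximum at an endpoint. Both $n/2+1$ and $1+\log_2n$ are at most $n-1$, because $n\ge4$. This proves (1).

(2) \emph{Every divisor $c$ of $s^{n-1}e$ is a codegree of $G$.} Let $d>1$ be a divisor of $s$. Take $\lambda\in\Irr(B)$ of order $d$ on one factor of $B$ and trivial on the others. Then $\theta_d=\lambda^X$ is irreducible of degree $n$, and $X/\ker(\theta_d)\cong\ZZ_d\wr Q$ has center of order $d$. Hence
\[
z(\theta_d)=d,\qquad \pc(\theta_d)=d^{n-1}.
\]
These formulas also hold for $d=1$ with $\theta_1=1_X$.

Now let $d$ be the product of the primes $p$ with $c_p>e_p$. As $e_p\ge p^n$ for $p\mid n$, the number $u=c/d^{n-1}$ is an integer with $d\mid u$ and $u\mid e$. If $\mu\in\Irr(\ZZ_e)$ has order $u$, then Lemma \ref{lem:product} gives $\cod(\theta_d\times\mu)=d^{n-1}u=c$.
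\end{proof}

Taking $N=B\times\ZZ_e$, we obtain Theorem \ref{th:abelian}. The next result shows that $Q$ cannot in general be made a direct factor of $G$.

\begin{prop}
If $H$ is nilpotent and $\cod(G)=\cod(H)$, then $G$ has no nonabelian simple direct factor.
\end{prop}

\begin{proof}
Suppose that $G=S\times R$ with $S$ nonabelian simple, and let $p\in\pi(S)$. Let $p^a$ be the largest $p$-part of a codegree of $H$. As $H$ is the direct product of its Sylow subgroups, $p^a\in\cod(H)$. By Lemma \ref{lem:product}, $\cod(G)=\cod(S)\cod(R)$. No nontrivial irreducible character of $S$ has prime power codegree \cite[Theorem 1]{CH}, so $p^a\in\cod(R)$. Since $p$ divides $|S|=\sum_\chi\chi(1)^2$, there is a nontrivial $\chi\in\Irr(S)$ of degree prime to $p$. Then $p^a\cod(\chi)$ is a codegree of $G$ divisible by $p^{a+1}$, a contradiction.
\end{proof}

\section{Multiplicities}\label{sec4}

Let $S$ and $M$ be as in Theorem \ref{th:mult}. Replacing $M$ by a multiple, we may assume that $M>\log_2|S|+1$. Let $f$ be the order of the unit group of $\ZZ/M\ZZ$, and let $k=Mf$. Take $T=\ZZ_M$ and $\pi=\pi(S)\cup\pi(T)$, and form $Y=Y(S,T)=N\rtimes T$ with $a_r=fd_r$. Then $\tau^f$ divides $|N|$. Put
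\[
G_0=N^k\rtimes T,\qquad \sigma=\tau^k,
\]
where $T$ acts diagonally on $N^k$. Let $\mathcal I$ be the set of irreducible characters of $G_0$ whose kernel does not contain $N^k$.

\begin{lem}\label{lem:fibre}
The following hold.
\begin{enumerate}
\item[(i)] If $\chi\in\mathcal I$, then $z(\chi)=1$, $\cod(\chi)>M$ and $\cod(\chi)$ divides $\sigma$.
\item[(ii)] For each nonempty $J\subseteq\pi$, some $\chi\in\mathcal I$ has codegree $\sigma_J$.
\item[(iii)] For every $c$, the number of $\chi\in\mathcal I$ of codegree $c$ is divisible by $M$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\theta\in\Irr(N)$, let $T_\theta$ be its stabilizer in $T$. Put
\[
N_\theta=\bigcap_{g\in T}\ker(\theta^g),\qquad \kappa(\theta)=|N:N_\theta|/\theta(1).
\]
Suppose that $\theta\neq1$ and that $\psi\in\Irr(Y)$ lies over $\theta$. By Lemma \ref{lem:Y}(i), $\ker(\psi)=N_\theta\le V$. Since $T$ is cyclic, $\psi(1)=|T:T_\theta|\theta(1)$, and hence
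\begin{equation}\label{eq:one}
\cod(\psi)=|T_\theta|\,\kappa(\theta).
\end{equation}

Let $\chi\in\mathcal I$ lie over $\Theta=\theta_1\times\dots\times\theta_k\ne1$, whose stabilizer in $T$ is $T_\Theta=\bigcap_iT_{\theta_i}$. The group $N$ has no central chief factors, so all its quotients have trivial center. Hence $\ker(\Theta)=\prod_i\ker(\theta_i)$, and
\[
R:=N^k\cap\ker(\chi)=\prod_iN_{\theta_i}.
\]
Some $N_{\theta_i}$ lies in $V$, and every element of $G_0\setminus N^k$ permutes the simple factors of the corresponding quotient $N/V\cong S^T$ nontrivially. So $N^k/R$ has trivial centralizer in $G_0/R$. As $\ker(\chi)/R$ centralizes $N^k/R$, we get $\ker(\chi)=R$, and then $z(\chi)=1$. Since $\chi(1)=|T:T_\Theta|\Theta(1)$, we conclude that
\begin{equation}\label{eq:many}
\cod(\chi)=|T_\Theta|\prod_{i=1}^k\kappa(\theta_i).
\end{equation}

(i) We have $\cod(\chi)\ge|G_0:R|^{1/2}\ge|S|^{M/2}>M$. By \eqref{eq:one} and \eqref{eq:many}, $\cod(\chi)$ divides a product of at most $k$ codegrees of $Y$. So it divides $\tau^k$ by Lemma \ref{lem:Y}(iii).

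(ii) Let $\psi\in\Irr(Y)$ be induced from $V$ with $\cod(\psi)=\tau_J$, and let $\theta\in\Irr(N)$ lie under $\psi$. Then $T_\theta=1$ and $\kappa(\theta)=\tau_J$. Now take $\theta_1=\dots=\theta_k=\theta$ in \eqref{eq:many}.

(iii) Let $O_i$ be the $T$-orbit of $\theta_i$. By \eqref{eq:many}, $\cod(\chi)$ depends only on the multiset $\{O_1,\dots,O_k\}$. It suffices to show that the number of characters belonging to one such multiset is divisible by $M$.

Put $h=\lcm(|O_1|,\dots,|O_k|)=|T:T_\Theta|$. The set $O_1\times\dots\times O_k$ splits into $\prod_i|O_i|/h$ orbits of $T$, and exactly $M/h$ irreducible characters of $G_0$ lie over each orbit. So each ordering of the multiset accounts for
\[
\nu=\frac{M}{h^2}\prod_{i=1}^k|O_i|
\]
characters. Let $p$ be a prime, and choose an orbit $O$ in the multiset with $|O|_p=h_p$. If $O$ occurs at least twice, then $M_p$ divides $\nu$. If $O$ occurs exactly once, then the number of orderings of the multiset is a multiple of $k$, and so of $M_p$. The result follows.
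\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mult}]
Since $\tau^f$ divides $|N|$, the number $\sigma$ divides $|N|^M$. The two numbers have the same prime divisors, so we may write
\[
|N|^M=\sigma_1\sigma_2\cdots\sigma_s,\qquad \sigma_1=\sigma,\quad \sigma_i\mid\sigma\ \text{ for all } i.
\]
Put $e=\sigma M$, and define
\[
G=G_0\times(\ZZ_e)^{fs},\qquad H=T\times\prod_{i=1}^s(\ZZ_{e\sigma_i})^f,\qquad A=T\times(\ZZ_e)^{fs}.
\]
Then $S$ is a composition factor of $G$, we have $G/N^k\cong A$, and $|G|=|A||N|^k=|H|$.

The characters of $G$ that are not characters of $A$ are the $\chi\times\mu$ with $\chi\in\mathcal I$ and $\mu$ linear. By Lemmas \ref{lem:product} and \ref{lem:fibre}(i), such a character has codegree $\cod(\chi)o(\mu)$, where $o(\mu)$ is the order of $\mu$. Hence every codegree of $G$ divides $\sigma e$.

Conversely, let $c\mid\sigma e$, and put $J=\{r\in\pi: c_r>e_r\}$. If $J=\emptyset$, then $c\in\cod(A)$. Otherwise $c/\sigma_J$ is an integer dividing $e$, and $c\in\cod(G)$ by Lemma \ref{lem:fibre}(ii). As $H$ has exponent $\sigma e$, this proves (i).

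By Lemma \ref{lem:fibre}(i) and (iii), $m_G(c)=m_A(c)$ for $c\le M$, and $m_G(c)\equiv m_A(c)\pmod M$ for all $c$. It remains to compare $A$ with $H$. The elements of $H$ of order dividing $e$ form a subgroup isomorphic to $A$. So $m_H(c)=m_A(c)$ if $c\mid e$. Both numbers are zero if $c\nmid\sigma e$.

Finally, suppose that $c\mid\sigma e$ and $c\nmid e$, so that $m_A(c)=0$. Choose $r\in\pi$ with $c_r>e_r$. Then $c>\sigma_{\{r\}}\ge2^M>M$. The number of cyclic factors in the definition of $H$ whose order is divisible by $c_r$ is a multiple of $f$, say $fu$. Therefore
\[
m_H(c_r)=|\{x\in H: x^{c_r/r}=1\}|\cdot(r^{fu}-1).
\]
The first factor is divisible by $e_r$, and so by $M_r$. The second is divisible by $M/M_r$, by Euler's theorem. Since $m_H(c_r)$ divides $m_H(c)$, we get $m_H(c)\equiv0\pmod M$. This proves (ii) and (iii).
\end{proof}

\section{Perfect groups}\label{sec5}

Let $S$ be a nonabelian simple group and put $\pi=\pi(S)\cup\{2,3,5\}$. Let $(\epsilon_r)_{r\in\pi}$ be the standard basis of $\ZZ^\pi$. For a $\pi$-group $X$, let
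\[
\mathcal A(X)=\Big\{\sum_{r\in\pi}v_r(c)\epsilon_r : c\in\cod(X)\Big\}\subseteq\ZZ^\pi .
\]
If $X$ has no central chief factors, then it is perfect and $z(\chi)=1$ for all $\chi\in\Irr(X)$. In that case Lemma \ref{lem:product} gives $\mathcal A(X\times X')=\mathcal A(X)+\mathcal A(X')$ for every $\pi$-group $X'$.

We call a $\pi$-group $X$ a \emph{box group} if it has no central chief factors and there is a vector $t(X)=(t_r)_{r\in\pi}$ such that
\[
\mathcal A(X)\subseteq\prod_{r\in\pi}[0,t_r]\qquad\text{and}\qquad t^J(X):=\sum_{r\in J}t_r\epsilon_r\in\mathcal A(X)\ \text{ for all } J\subseteq\pi .
\]
We call the vectors $t^J(X)$ the \emph{corners} of $X$. Let $\Sigma_J(X)$ be the additive monoid generated by $\mathcal A(X)-t^J(X)$. A direct product of box groups is a box group, with
\[
t(X\times X')=t(X)+t(X'),\qquad \Sigma_J(X\times X')=\Sigma_J(X)+\Sigma_J(X').
\]
If $T$ has no central chief factors, then the groups $Y(\,\cdot\,,T)$ of Section \ref{sec2} are box groups, by Lemma \ref{lem:Y}(iii).

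\begin{lem}\label{lem:absorb}
Let $P$, $P'$ and $Z$ be box groups with $t(P)=t(P')$. Suppose that $\Sigma_J(P)$ and $\Sigma_J(P')$ are contained in $\Sigma_J(Z)$ for all $J\subseteq\pi$. Then $\cod(P\times Z^k)=\cod(P'\times Z^k)$ for all large $k$.
\end{lem}

\begin{proof}
Write $\mathcal A=\mathcal A(Z)$. Since $0\in\mathcal A-t^J(Z)$, there is an integer $h$ such that $b-t^J(P)$ is a sum of exactly $h$ elements of $\mathcal A-t^J(Z)$, for all $J$ and all $b\in\mathcal A(P)\cup\mathcal A(P')$.

Each $a\in\mathcal A$ is a rational convex combination of the corners of $Z$. So there is an integer $q\ge1$ such that $qa$ is a sum of $q$ corners for every $a\in\mathcal A$. It follows that any sum $w$ of $k$ elements of $\mathcal A$ can be rewritten as a sum of $k$ elements of $\mathcal A$ of which at most $q|\mathcal A|$ are not corners. If $k\ge q|\mathcal A|+2^{|\pi|}h$, then some corner $t^J(Z)$ occurs at least $h$ times in the new sum.

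Let $b\in\mathcal A(P)$. By the choice of $h$, there are $b_1,\dots,b_h\in\mathcal A$ with
\[
b+h\,t^J(Z)=t^J(P)+b_1+\dots+b_h .
\]
As $t^J(P)=t^J(P')\in\mathcal A(P')$, this shows that $b+w\in\mathcal A(P'\times Z^k)$. The reverse inclusion follows by symmetry.
\end{proof}

We now fix a box group whose monoids $\Sigma_J$ are large. For $r\in\pi$, let $U_r$ be the nontrivial composition factor of the natural permutation module $\FF_r^5$ of $\Alt_5$. It is absolutely irreducible, of dimension $4$ if $r\ne5$ and of dimension $3$ if $r=5$. Put
\[
T_0=\Big(\bigoplus_{r\in\pi}U_r\Big)\rtimes\Alt_5,\qquad Y_0=Y(\Alt_5,T_0),
\]
where $Y_0$ is also built from the modules $U_r$. The group $T_0$ has no central chief factors, and $\pi(T_0)=\pi$. From now on, $W_r$, $d_r$, $n_r$ and $t_r$ refer to $Y_0$. Note that $d_r$ divides $12|T_0|$, and hence divides $|T_0|^2$.

\begin{lem}\label{lem:rich}
There is a constant $c$, depending only on $Y_0$, with the following property. Let $J\subseteq\pi$, and let $x=(x_r)\in\ZZ^\pi$ satisfy $x_r\le0$ for $r\in J$ and $x_r\ge0$ for $r\notin J$. Then $x\in\Sigma_J(Y_0)$ in each of these cases:
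\begin{enumerate}
\item[(i)] $J\ne\emptyset$, and $d_r\mid x_r$ for all $r\in\pi$;
\item[(ii)] $J\neq\emptyset$, and $x_r\le-c$ for all $r\in J$;
\item[(iii)] $J=\emptyset$, and $x_r\ge c$ for some $r\in\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
We first produce two kinds of elements of $\mathcal A(Y_0)$, using Lemma \ref{lem:Y}(i).

(a) Let $L_r$ be the kernel of a linear form on $W_r$ that is nonzero on two of the summands. This hyperplane projects onto every summand, so no nontrivial element of the base group $\Alt_5^{T_0}$ fixes it pointwise. Elements outside the base group have fixed spaces of codimension at least $|T_0|/2>1$. So the pointwise stabilizer of $L_r$ is trivial, and so is that of $W_r$. Hence
\[
\sum_{r\in\pi}d_ri_r\epsilon_r\in\mathcal A(Y_0)
\]
whenever $0\le i_r\le n_r$ for all $r$ and $i_r\ge n_r-1$ for some $r$.

(b) Let $J\ne\emptyset$ and $q\in\pi$, and choose $g\in T_0$ of order $q$. View $W_r$ as the space of functions $T_0\to U_r$, on which $T_0$ acts by left translation. For $r\in J$, let $L_r$ be the fixed space of $g$, which consists of the functions that are constant on the cosets $\langle g\rangle y$. For $r\notin J$, let $L_r=0$.

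An element of $K$ fixes a function with support $\langle g\rangle$, so its image in $T_0$ lies in $\langle g\rangle$. For $r\in J$ the space $L_r$ projects onto every summand, so $K$ meets the base group trivially. Thus $K=\langle g\rangle$, and
\[
w_{J,q}:=\epsilon_q+\sum_{r\in J}d_r\frac{n_r}{q}\,\epsilon_r\in\mathcal A(Y_0).
\]

Put $t_{\max}=\max_rt_r$. We now treat the three cases.

(i) By (a), $\Sigma_J(Y_0)$ contains $-d_r\epsilon_r$ for $r\in J$ and $d_r\epsilon_r$ for $r\notin J$.

(ii) Let $\rho_q$ be the least nonnegative residue of $x_q$ modulo $d_q$, and put
\[
x'=x-\sum_{q\in\pi}\rho_q\big(w_{J,q}-t^J(Y_0)\big).
\]
Then $d_r\mid x'_r$ for all $r$. For $r\notin J$ we have $x_r'=x_r-\rho_r\ge0$. For $r\in J$ we have $x'_r\le-c+t_{\max}\sum_qd_q$. If $c\ge t_{\max}\sum_qd_q$, then (i) applies to $x'$, and so $x\in\Sigma_J(Y_0)$.

(iii) By (a) and (b), $\Sigma_\emptyset(Y_0)$ contains $u\epsilon_r$ for
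\[
u=d_r(n_r-1),\qquad u=d_rn_r,\qquad u=1+d_rn_r/r .
\]
These three integers have greatest common divisor $1$. So there is a constant $c_0$ such that $u\epsilon_r\in\Sigma_\emptyset(Y_0)$ for all $u\ge c_0$ and all $r\in\pi$. Suppose that $x_r\ge c\ge c_0+|\pi|c_0t_{\max}$. For each $q\ne r$ with $x_q<c_0$, subtract $x_qw_{\{r\},q}$ from $x$. Every coordinate of the remainder is either $0$ or at least $c_0$. Hence $x\in\Sigma_\emptyset(Y_0)$.
\end{proof}

\begin{lem}\label{lem:deep}
Let $T=T_0^h$ and $X=Y(S,T)$. If $h$ is large enough, then $\Sigma_J(X)\subseteq\Sigma_J(Y_0)$ for all $J\subseteq\pi$.
\end{lem}

\begin{proof}
Let $c$ be as in Lemma \ref{lem:rich}. Choose $h\ge2$ so large that
\[
|T|-\log_2|S|-1\ge c\qquad\text{and}\qquad |S|^{|T|/2}>\prod_{r\in\pi}r^c .
\]
Let $\chi\in\Irr(X)$, let $b\in\mathcal A(X)$ be the vector of $\cod(\chi)$, and let $K$ be as in Lemma \ref{lem:Y}, applied to $X$. We must show that $b-t^J(X)\in\Sigma_J(Y_0)$.

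Assume first that $J\neq\emptyset$. If $K=1$, then by Lemma \ref{lem:Y}(i) all coordinates of $b$ and of $t^J(X)$ are divisible by $|T|$, which is a multiple of every $d_r$. So Lemma \ref{lem:rich}(i) applies. If $K\ne1$, then Lemma \ref{lem:Y}(ii) shows that Lemma \ref{lem:rich}(ii) applies.

Assume now that $J=\emptyset$. If $\chi$ is a character of $T=T_0^h$, then $b$ is a sum of $h$ elements of $\mathcal A(T_0)\subseteq\mathcal A(Y_0)$. Otherwise $\cod(\chi)\ge|S|^{|T|/2}$ by Lemma \ref{lem:Y}(i). Then some coordinate of $b$ is at least $c$, and Lemma \ref{lem:rich}(iii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:perfect}]
Let $X$ be as in Lemma \ref{lem:deep}. We first match its corners. For a group $Y(\Alt_5,T_0)$ built from a module $U$ in characteristic $r$, the $r$-coordinate of the vector $t$ is
\[
|T_0|^2\cdot\dim_{\FF_r}U\cdot\dim_{\End(U)}U .
\]
For $U=U_r$ the product of the two dimensions is $16$, or $9$ if $r=5$. By \cite{JLPW}, $\Alt_5$ has another irreducible module for which this product is different. We may take the $2$-dimensional module over $\FF_4$ if $r=2$, a $3$-dimensional module over $\FF_9$ if $r=3$, and the $5$-dimensional module if $r\ge5$. The products are then $8$, $18$ and $25$, respectively.

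Let $Y^{(r)}$ be the group $Y(\Alt_5,T_0)$ obtained by using this module in place of $U_r$. Then $t(Y^{(r)})-t(Y_0)$ is a nonzero multiple of $\epsilon_r$. So $t(Y_0)$ and the $t(Y^{(r)})$ generate a subgroup of finite index in $\ZZ^\pi$. Hence there are an integer $l\ge1$ and direct products $Y_1$ and $Y_2$ of copies of $Y_0$ and the $Y^{(r)}$ such that
\[
l\,t(X)+t(Y_1)=t(Y_2).
\]

Put $P=X^l\times Y_1$, $P'=Y_2$ and $Z=Y_0\times Y_1\times Y_2$. By Lemma \ref{lem:deep}, these groups satisfy the hypotheses of Lemma \ref{lem:absorb}. So for some $k\ge1$ the groups
\[
G_1=X^l\times Y_1\times Z^k\qquad\text{and}\qquad H_1=Y_2\times Z^k
\]
have the same codegrees. Neither has a central chief factor. Moreover, $S$ is a composition factor of $G_1$, and all nonabelian composition factors of $H_1$ are $\Alt_5$.

It remains to make the orders equal. Let $D=\prod_{r\in\pi}d_r$. Then $\cod(G_1^D)=\cod(H_1^D)$, and $v_r(|G_1^D|)-v_r(|H_1^D|)$ is divisible by $d_r$ for every $r\in\pi$. Both groups have a direct factor $Y_0$. Increasing $a_r$ by $1$ in such a factor multiplies the order by $r^{d_r}$. By Lemma \ref{lem:Y}(i) this does not change the set of codegrees, and it introduces no new isomorphism types of chief factors. Doing so the right number of times for each $r$, in the group whose order has the smaller $r$-part, we obtain the required groups $G$ and $H$.
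\end{proof}

\end{document}
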